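\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\bR}{\overline{\mathcal{R}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gm}{\mathbf{g}}
\newcommand{\rR}{\mathsf{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\tA}{\widetilde{\mathsf{A}}}
\newcommand{\II}{\mathit{II}}
\newcommand{\tII}{\widetilde{\mathit{II}}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\tf}{\tilde{\flat}}
\newcommand{\ots}{\otimes_\star}
\newcommand{\ws}{\wedge_\star}
\newcommand{\trc}{\triangleright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
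\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Twisted submanifolds of $\RR^n$ without Killing vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M\subset\RR^n$ be defined by smooth equations $f^a(x)=0$. Fiore and Weber showed that the projection of the Levi-Civita connection to $M$ and the Gauss equation survive a Drinfel'd twist deformation, provided the twist is built from Killing vector fields tangent to all level sets of the $f^a$. We remove the Killing assumption and ask for tangency to $M$ only. For every such twist and every metric that is non-degenerate on $M$, the twisted Levi-Civita connection projects to that of the induced metric, and twisted Gauss, Codazzi and Ricci equations hold. They involve a left and a right second fundamental form. In the converse direction we prove a twisted Nash theorem: on any manifold, with any twist, every metric together with its twisted Levi-Civita connection is induced by a pair of formal embeddings in a flat space. We compute in closed form the curvature of the twisted paraboloids in Euclidean $\RR^3$, which is deformed, and we show on a cubic surface that the Gauss equation with a single second fundamental form fails without the Killing assumption.
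\end{abstract}

\section{Introduction}

The geometry of a submanifold is tied to that of the ambient space by the equations of Gauss, Codazzi and Ricci, and by Nash's theorem \cite{Nash} every Riemannian manifold is a submanifold of a Euclidean space. Several notions of submanifold have been studied in noncommutative geometry, see e.g.\ \cite{Masson,DAndrea,AN,Weber}. Here we ask how much of the classical picture persists under deformation by a Drinfel'd twist \cite{Drinfeld,ADMW}.

We work in the setting of Fiore and Weber \cite{FW}. Let $\D\subseteq\RR^n$ be open, $f=(f^1,\dots,f^k):\D\to\RR^k$ a submersion, and $\iota:M\to\D$ the submanifold
\begin{equation}\label{eqM}
f^a(x)=0,\qquad a=1,\dots,k<n .
\end{equation}
We write $\X,\Xi,\Omega$ for the complex smooth functions, vector fields and 1-forms on $\D$, and $\Cc\subset\X$ for the ideal of functions vanishing on $M$. A metric $\gm$ on $\D$ gives a chain of Lie algebras
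\begin{equation}
\mathfrak k:=\{X\in\Xi_t\mid \mathcal L_X\gm=0\}\ \subset\
\Xi_t:=\{X\mid X(f^a)=0\}\ \subset\
\Xi_\Cc:=\{X\mid X(\Cc)\subset\Cc\}.
\end{equation}
The main geometric result of \cite{FW} concerns twists $\F$ based on $\mathfrak k$. It says that the twisted Levi-Civita connection of $\D$ projects to that of $M$, and that for tangent $X,Y,Z,W$
\begin{align}
\gm_\star(\rR_\star(X,Y,Z),W)={}&\gm_\star(\rR_{t\star}(X,Y,Z),W)
+\gm_\star\big(\II(X,\bR_1\trc Z),\II(\bR_2\trc Y,W)\big)\nonumber\\
&-\gm_\star\big(\II(\bR_{1\widehat{(1)}}\trc Y,\bR_{1\widehat{(2)}}\trc Z),\II(\bR_2\trc X,W)\big).\label{GaussFW}
\end{align}
Here $\rR_\star,\rR_{t\star}$ are the ambient and intrinsic curvatures, $\II$ is the second fundamental form, $\bR$ is the inverse $R$-matrix, and the hats refer to the twisted coproduct.

The Killing assumption is restrictive. Usually $\mathfrak k=0$, and when it is not, the curvature tensor stays undeformed \cite{FW}. Invariance of the metric is also assumed in \cite{FFW} and in the braided version \cite{Weber}. Aschieri \cite{Aschieri} has since proved that every metric, invariant or not, has a unique twisted Levi-Civita connection, and has studied the Bianchi identities in that generality \cite{Aschieri26}. Fiore and Weber suggest in \cite{FW22} that this framework might allow their assumption to be relaxed. To our knowledge this has not been carried out.

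We remove the assumption altogether. Theorem \ref{main} holds for \emph{every} twist based on $\Xi_\Cc$ and \emph{every} metric that is non-degenerate on $M$. It gives the projection of the Levi-Civita connection, the Gauss equation
\begin{equation}
(\rR Y|Z)=(\rR_tY|Z)+(\II\,Y|\tII\,Z),
\end{equation}
and the Codazzi and Ricci equations. The statements of \cite{FW} cannot be kept as they stand: for a non-Killing twist the normal module defined there can be zero, and (\ref{GaussFW}) can fail at first order in the deformation parameter. What works is a pairing $(\cdot|\cdot)$ in which the metric stands between its two arguments. It leads to a left and a right normal module, and to two second fundamental forms $\II,\tII$.

The idea of using left and right normal modules and second fundamental forms is due to Chaichian, Tureanu, Zhang and Zhang \cite{CTZZ}, who obtained a Gauss equation of this shape. They work on one chart with the Moyal product, and \emph{define} a metric and a pair of connections by a map into a flat free module. Their metric is in general not symmetric and does not determine the connections, see also \cite{GZ}. In Theorem \ref{main} the twist is arbitrary, the ambient space is itself twisted and may be curved, and the induced connection is proved to be the intrinsic one. Our second result, Theorem \ref{nash}, links the two approaches: every twisted metric, together with its Levi-Civita connection, comes globally from a pair of maps into a flat free module.

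The paper is organized as follows. Section \ref{prel} recalls twisting and puts Aschieri's connection in a form adapted to restriction. Section \ref{sub} contains the two theorems, and a curvature formula for twists based on affine vector fields. Section \ref{ex} treats surfaces in Euclidean $\RR^3$, including the two counterexamples. Section \ref{out} collects final remarks. The longer proofs are in the appendix.

\section{Preliminaries}\label{prel}

In this section $\X,\Xi,\Omega$ refer to an arbitrary manifold. We denote the flip of two tensor factors by $\tau$, and set $(\alpha\otimes\beta)(X,Y)=\alpha(X)\beta(Y)$, $\alpha\wedge\beta=(1-\tau)(\alpha\otimes\beta)$. Repeated indices are summed, and finite sums of decomposable tensors are written as a single term.

\subsection{Twisted algebraic structures}

A \emph{twist based on} a Lie algebra $\g\subseteq\Xi$ is an element $\F=1\otimes1+O(\nu)$ of $(U\g\otimes U\g)[[\nu]]$ with
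\begin{equation}\label{cocycle}
(\F\otimes1)(\Delta\otimes\id)\F=(1\otimes\F)(\id\otimes\Delta)\F,\qquad
(\varepsilon\otimes\id)\F=(\id\otimes\varepsilon)\F=1 .
\end{equation}
Put $\bR=\bR_1\otimes\bR_2:=\F\F_{21}^{-1}$, $\F^{1}:=1$ and $\F^{p+1}:=(1^{\otimes(p-1)}\otimes\F)(\id^{\otimes(p-1)}\otimes\Delta)\F^p$. The \emph{twist} of a $\g$-equivariant $\CC$-multilinear map $\mu$ between $\g$-modules is
\begin{equation}
\mu_\star(v_1,\dots,v_p):=\mu\big((\F^p)^{-1}\trc(v_1\otimes\dots\otimes v_p)\big),
\end{equation}
extended to formal power series. It depends on the order in which the arguments are listed. In this way we get the products $\star,\ots,\ws$, the bracket $[\,,]_\star$, the action $X_\star(h)$ of vector fields on functions, and the pairings $\la X,\omega\ra_\star$, $\la\omega,X\ra'_\star$. Equivariant maps of one argument, such as $d$, are unchanged. We use the following standard rules \cite{ADMW,AS}.
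\begin{itemize}
\item[(T1)] Twisting commutes with substituting one equivariant map into another.
\item[(T2)] An exchange of two adjacent arguments turns into $\sigma(v\otimes w):=\bR_1\trc w\otimes\bR_2\trc v$. These maps satisfy the relations of the symmetric group.
\item[(T3)] The leg of $\F^p$ acting on a $\g$-invariant argument can be dropped.
\item[(T4)] A $\CC[[\nu]]$-linear map $V[[\nu]]\to W[[\nu]]$ is bijective (surjective) if it is so modulo $\nu$.
\end{itemize}
Rules (T1) and (T3) follow from (\ref{cocycle}), rule (T2) from $\sigma=\F\tau\F^{-1}$ and the cocommutativity of $\Delta$, and (T4) by recursion in $\nu$. By (T1) and (T2), \emph{every multilinear identity between equivariant operations can be twisted}, once an order of its arguments has been chosen. A tensor that is not invariant, such as the metric, must be counted among the arguments.

If $V$ is the module of sections of a $\g$-equivariant vector bundle, then $V_\star:=V[[\nu]]$ is an $\X_\star$-bimodule. By (T4), a local frame of $V$ is both a left and a right local basis of $V_\star$. Hence $\ots$ identifies $V_\star\otimes_{\X_\star}W_\star$ with $(V\otimes_\X W)[[\nu]]$, and the twisted pairings between $V_\star$ and $V^*_\star$ are perfect.

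The twist is \emph{real} if its complex conjugate is $\F_{21}$, with $\nu$ real. We write $\dagger$ for complex conjugation, followed by $\tau$ on twofold tensor products. For a real twist, $(h\star h')^\dagger=h'^\dagger\star h^\dagger$ and $(v\ots w)^\dagger=w^\dagger\ots v^\dagger$.

\subsection{Twisted differential geometry}

\subsubsection{Connections, torsion, curvature}

A \emph{left connection} on a left $\X_\star$-module $\mathcal V$ is a $\CC[[\nu]]$-linear map $\nabla:\mathcal V\to\Omega_\star\ots\mathcal V$ with $\nabla(h\star v)=dh\ots v+h\star\nabla v$. A \emph{right connection} $\tn:\mathcal V\to\mathcal V\ots\Omega_\star$ on a right module satisfies $\tn(v\star h)=\tn v\star h+v\ots dh$. If $\nabla v=\alpha\ots v'$ and $\tn v=v''\ots\beta$, we set
\begin{equation}\label{eval}
\nabla_Xv\equiv\nabla(X,v):=\la X,\alpha\ra_\star\star v',\qquad \tn(v,X):=v''\star\la\beta,X\ra'_\star .
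\end{equation}
The first formula identifies the left connections on $\Xi_\star$ with the twisted covariant derivatives of \cite{ADMW,FW}. Connections on $\Xi_\star$ are \emph{torsion-free} if, as maps of two arguments,
\begin{equation}\label{tors}
\nabla\circ(1-\sigma)=[\,,]_\star,\qquad \tn\circ(1-\sigma)=-[\,,]_\star .
\end{equation}

A left connection, and a left linear map $L:\mathcal V\to\Omega_\star\ots\mathcal W$, are extended to $\mathcal V$-valued $p$-forms by
\begin{equation}\label{ext}
\nabla(\alpha\ots v)=d\alpha\ots v+(-1)^p\alpha\ws\nabla v,\qquad L(\alpha\ots v)=(-1)^p\alpha\ws Lv .
\end{equation}
The \emph{curvature} is the left linear map $\rR:=\nabla^2$. As shown in \cite{Aschieri}, the twisted evaluation of $\rR Z$ on $X,Y$ is the curvature used in \cite{FW},\footnote{Indeed, let $\nabla Z=\alpha\ots Z'$ and $\nabla Z'=\beta\ots Z''$. Then $\rR Z=d\alpha\ots Z'-\alpha\ws\beta\ots Z''$, while $\nabla_X\nabla_YZ=X_\star(\la Y,\alpha\ra_\star)\star Z'+\la X,\la Y,\alpha\ra_\star\star\beta\ra_\star\star Z''$. Now twist the usual formulae for $d\alpha(X,Y)$ and $(\alpha\wedge\beta)(X,Y)$ in the order $X,Y,\alpha,\beta$.}
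\begin{equation}
\rR_\star(X,Y,Z)=\nabla_X\nabla_YZ-\nabla_{\bR_1\trc Y}\nabla_{\bR_2\trc X}Z-\nabla_{[X,Y]_\star}Z .
\end{equation}

\subsubsection{Metric, left and right Levi-Civita connections}

A \emph{metric} is an element $\gm=\gm_0+\nu\gm_1+\dots$ of $(\Omega\otimes\Omega)[[\nu]]$ such that $\tau\gm=\gm$ and $\gm_0$ is real and non-degenerate. It is \emph{real} if $\gm^\dagger=\gm$. Write $\gm=\gm^A\ots\gm_A$ and set
\begin{equation}
\flat Y:=\la Y,\gm^A\ra_\star\star\gm_A,\qquad \tf Z:=\gm^A\star\la\gm_A,Z\ra'_\star .
\end{equation}
By (T4), $\flat$ is a left linear and $\tf$ a right linear bijection $\Xi_\star\to\Omega_\star$. Twisting the expression $\gm(Y,Z)$ in the orders $Y,Z,\gm$ and $Y,\gm,Z$ gives, respectively,
\begin{equation}\label{pair}
\gm_\star(Y,Z)=\la Y,\flat Z\ra_\star,\qquad (Y|Z):=\la\flat Y,Z\ra'_\star=\la Y,\tf Z\ra_\star .
\end{equation}
The first is the twisted metric of \cite{FW}. The second is left linear in $Y$ and right linear in $Z$, so it extends to vector-valued forms by
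\begin{equation}
(\alpha\ots Y|Z\ots\beta):=\alpha\ws(Y|Z)\star\beta .
\end{equation}

For any symmetric tensor $\gm$, degenerate or not, put
\begin{equation}
\kappa(Y,\gm):=\tfrac12\big[\mathcal L_Y\gm+d\big(\gm(Y,\cdot)\big)\big]\in\Omega\otimes\Omega,\qquad \tilde\kappa(\gm,Z):=\tau\kappa(Z,\gm).
\end{equation}
Thus $\kappa(Y,\gm)(X,Z)$ is the classical Koszul expression for $\gm(\nabla_XY,Z)$. The maps $\kappa,\tilde\kappa$ are bilinear and equivariant under all vector fields, so for any twist we may define
\begin{equation}\label{LC}
\nabla Y:=(\id\otimes\flat)^{-1}\kappa_\star(Y,\gm),\qquad \tn Z:=(\tf\otimes\id)^{-1}\tilde\kappa_\star(\gm,Z).
\end{equation}

\begin{prop}\label{propLC}
For any twist and any metric:
\begin{itemize}
\item[i)] $\nabla$ is a left connection, $\tn$ is a right connection, and both are torsion-free.
\item[ii)] They are dual to each other:
\begin{equation}\label{dual}
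d(Y|Z)=(\nabla Y|Z)+(Y|\tn Z).
\end{equation}
\item[iii)] $\nabla$ is the twisted Levi-Civita connection in the sense of \cite{FW}, that is, the unique torsion-free left connection with
\begin{equation}\label{compat}
X_\star\big(\gm_\star(Y,Z)\big)=\gm_\star\big(\bR_1\trc\nabla_{\bR'_2\trc X}(\bR''_2\trc Y),\,\bR_2\bR'_1\bR''_1\trc Z\big)+\gm_\star\big(\bR_1\trc Y,\nabla_{\bR_2\trc X}Z\big).
\end{equation}
\item[iv)] If $\F$ and $\gm$ are real, then $(Y|Z)^\dagger=(Z^\dagger|Y^\dagger)$ and $(\nabla Y)^\dagger=\tn(Y^\dagger)$.
\end{itemize}
\end{prop}

We call $\nabla,\tn$ the \emph{left} and \emph{right Levi-Civita connections}. The existence and uniqueness in iii), by a Koszul formula, are due to Aschieri \cite{Aschieri}. Since we need the particular form (\ref{LC}) and the duality (\ref{dual}), we give a proof in the appendix.

\section{Twisted submanifolds for arbitrary tangent twists}\label{sub}

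In sections \ref{secres}--\ref{secbases}, $M$ is the submanifold (\ref{eqM}) and $\F$ is any twist based on $\Xi_\Cc$.

\subsection{Restriction to the submanifold}\label{secres}

Let $E:=\Xi/\Cc\Xi$ be the module of vector fields along $M$, and $\rho:\Xi\to E$ the restriction. Then $T:=\rho(\Xi_\Cc)\subset E$ is the module of vector fields on $M$. We denote the 1-forms on $M$ by $\Omega_M$. All these are $\Xi_\Cc$-modules. The map $\rho$, the pull-back $\iota^*$ and the inclusion $T\subset E$ are equivariant, so by (T1) they respect the twisted products and pairings. On tensor fields of $M$, the twist acts through its image under the Lie algebra map $\Xi_\Cc\to T$, which we call the \emph{induced twist}. We write $\A:=C^\infty(M)_\star=\X_\star/\Cc[[\nu]]$.

\begin{prop}\label{restr}
Every left connection $\nabla$ on $\Xi_\star$ induces a unique left connection $\nabla:E_\star\to\Omega_{M\star}\ots E_\star$ such that $\nabla\circ\rho=(\iota^*\otimes\rho)\circ\nabla$. The curvatures satisfy $\rR\circ\rho=(\iota^*\otimes\rho)\circ\rR$. The same holds for right connections.
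\end{prop}

\begin{proof}
The $f^a$ generate the ideal $\Cc$ \cite[Theorem 1]{FW}, which is stable under $\Xi_\Cc$. So $(Y_a)\mapsto f^a\star Y_a$ maps $\Xi_\star^k$ into $\ker\rho=(\Cc\Xi)[[\nu]]$, and is onto by (T4). The element
\[
\nabla(f^a\star Y_a)=df^a\ots Y_a+f^a\star\nabla Y_a
\]
is annihilated by $\iota^*\otimes\rho$, because $\iota^*f^a=0$ and $\iota^*df^a=0$. Hence $\nabla$ descends to $E_\star$. As $\iota^*$ commutes with $d$ and $\ws$, so do the Leibniz rule and the extension (\ref{ext}). For right connections use $Y_a\star f^a$.
\end{proof}

\subsection{Levi-Civita connection, intrinsic and extrinsic curvatures}

Let $\gm$ be a metric on $\D$ which is \emph{non-degenerate on $M$}, meaning that $\iota^*\gm_0$ is non-degenerate. This is automatic if $\gm_0$ is Riemannian. The first fundamental form $\gm_t:=\iota^*\gm$ is then a metric on $M$. The pairing $(\cdot|\cdot)$ descends to $E_\star$, and on $T_\star$ it is the pairing defined by $\gm_t$. We introduce the \emph{left} and \emph{right normal modules}
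\begin{equation}
\N:=\{V\in E_\star\mid (V|T_\star)=0\},\qquad \tN:=\{W\in E_\star\mid (T_\star|W)=0\}.
\end{equation}

\begin{prop}\label{split}
$E_\star=T_\star\oplus\N$ as left $\A$-modules, and $E_\star=T_\star\oplus\tN$ as right $\A$-modules. The pairing $(\cdot|\cdot)$ is non-degenerate on $\N\times\tN$.
\end{prop}

\begin{proof}
Consider the left linear map $\iota^*\circ\flat:E_\star\to E^*_\star\to\Omega_{M\star}$. Its kernel is $\N$. On $T_\star$ it is the bijection $\flat_t$ defined by $\gm_t$. Therefore
\begin{equation}\label{P}
P:=\flat_t^{-1}\circ\iota^*\circ\flat
\end{equation}
is a left linear projection onto $T_\star$ with kernel $\N$. The same argument with $\tf$ gives the second splitting. An element of $\N$ orthogonal to $\tN$ is orthogonal to all of $E_\star$, hence zero, and likewise with $\N,\tN$ exchanged.
\end{proof}

We restrict the Levi-Civita connections of $\gm$ by Proposition \ref{restr}, and decompose $\nabla$ along the first splitting and $\tn$ along the second. For $Y,Z\in T_\star$, $V\in\N$, $W\in\tN$ we write, tangent parts first,
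\begin{equation}\label{GW}
\begin{aligned}
\nabla Y&=\nabla_tY+\II\,Y, &\qquad \nabla V&=-\sA V+\nabla_\perp V,\\
\tn Z&=\tn_tZ+\tII\,Z, &\qquad \tn W&=-\tA W+\tn_\perp W .
\end{aligned}
\end{equation}
By the Leibniz rule, $\nabla_t,\nabla_\perp$ are left connections, with curvatures $\rR_t,\rR_\perp$. The \emph{second fundamental form} $\II$ and the \emph{shape operator} $\sA$ are left linear. The maps with a tilde are their right analogues. We evaluate $\II,\tII$ on vector fields as in (\ref{eval}).

\begin{theorem}\label{main}
Let $\F$ be any twist based on $\Xi_\Cc$, and $\gm$ any metric that is non-degenerate on $M$.
\begin{itemize}
\item[i)] $\nabla_t,\tn_t$ are the left and right Levi-Civita connections of $\gm_t$. In particular $\rR_t$ depends only on $\gm_t$ and on the induced twist.
\item[ii)] The second fundamental forms are symmetric, $\II\circ\sigma=\II$ and $\tII\circ\sigma=\tII$. For all $Y,Z\in T_\star$, $V\in\N$, $W\in\tN$,
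\begin{equation}\label{wein}
(\sA V|Z)=(V|\tII\,Z),\qquad (Y|\tA W)=(\II\,Y|W),
\end{equation}
and $d(V|W)=(\nabla_\perp V|W)+(V|\tn_\perp W)$.
\item[iii)] For the same $Y,Z,V,W$, the twisted Gauss, Codazzi and Ricci equations hold:
\begin{align}
(\rR Y|Z)&=(\rR_tY|Z)+(\II\,Y|\tII\,Z),\label{gauss}\\
(\rR Y|W)&=\big(\nabla_\perp\II\,Y+\II\,\nabla_tY\,\big|\,W\big),\label{cod1}\\
(\rR V|Z)&=-\big(\nabla_t\,\sA V+\sA\nabla_\perp V\,\big|\,Z\big),\label{cod2}\\
(\rR V|W)&=(\rR_\perp V|W)+(\sA V|\tA W).\label{ricci}
\end{align}
\item[iv)] If $\F$ and $\gm$ are real, then $\tN=\N^\dagger$ and $\tII(Y^\dagger)=(\II\,Y)^\dagger$.
\item[v)] If $\F$ is based on $\mathfrak k$, then $\N=\tN$ is the undeformed normal module, and (\ref{gauss}) is equation (\ref{GaussFW}).
\end{itemize}
\end{theorem}

\begin{proof}
i) The pull-back commutes with $d$, and with contractions and Lie derivatives along vector fields tangent to $M$. Hence $\iota^*\kappa(\hat Y,\gm')=\kappa(\rho\hat Y,\iota^*\gm')$ for all $\hat Y\in\Xi_\Cc$ and all symmetric tensors $\gm'$. This is a bilinear identity between $\Xi_\Cc$-equivariant maps, so it holds for $\kappa_\star$ too. Given $Y\in T_\star$, choose $\hat Y\in\Xi_\Cc[[\nu]]$ with $\rho\hat Y=Y$. Since $\nabla_t=(\id\otimes P)\nabla$, formulae (\ref{P}), (\ref{LC}) and Proposition \ref{restr} give
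\[
(\id\otimes\flat_t)\nabla_tY=(\id\otimes\iota^*\flat)\nabla Y=\iota^*\big[(\id\otimes\flat)\nabla\hat Y\big]=\iota^*\kappa_\star(\hat Y,\gm)=\kappa_\star(Y,\gm_t).
\]
This is the definition (\ref{LC}) of the left Levi-Civita connection of $\gm_t$. In the same way $(\tf_t\otimes\id)\tn_tZ=\tilde\kappa_\star(\gm_t,Z)$.

ii) Apply (\ref{tors}) to elements of $\Xi_\Cc[[\nu]]$ and restrict to $M$. The brackets lie in $T_\star$, so the normal components read $\II\circ(1-\sigma)=0$ and $\tII\circ(1-\sigma)=0$. Equation (\ref{dual}) also restricts to $E_\star$. Since $(\N|T_\star)=0=(T_\star|\tN)$, it gives
\[
0=d(V|Z)=-(\sA V|Z)+(V|\tII\,Z),\qquad 0=d(Y|W)=(\II\,Y|W)-(Y|\tA W),
\]
and the formula for $d(V|W)$.

iii) By (\ref{ext}), the first line of (\ref{GW}) remains valid on $T_\star$-valued and $\N$-valued forms. Applying it twice,
\begin{align*}
\rR Y&=\big[\rR_tY-\sA\,\II\,Y\big]+\big[\nabla_\perp\II\,Y+\II\,\nabla_tY\big],\\
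\rR V&=-\big[\nabla_t\,\sA V+\sA\nabla_\perp V\big]+\big[\rR_\perp V-\II\,\sA V\big].
\end{align*}
In each line the first bracket is $T_\star$-valued and the second is $\N$-valued. Pairing with $Z$ retains only the first, and pairing with $W$ only the second. This proves (\ref{cod1}) and (\ref{cod2}). Now write $\II\,Y=\alpha\ots V'$ and $\sA V=\beta\ots Y'$, with $V'\in\N$, $Y'\in T_\star$. By (\ref{ext}) and (\ref{wein}),
\begin{align*}
-(\sA\,\II\,Y|Z)&=\alpha\ws(\sA V'|Z)=\alpha\ws(V'|\tII\,Z)=(\II\,Y|\tII\,Z),\\
-(\II\,\sA V|W)&=\beta\ws(\II\,Y'|W)=\beta\ws(Y'|\tA W)=(\sA V|\tA W),
\end{align*}
which proves (\ref{gauss}) and (\ref{ricci}).

iv) By Proposition \ref{propLC} iv), $\dagger$ exchanges the two splittings and the two lines of (\ref{GW}).

v) Now $\gm$ is invariant. By (T3), $(\cdot|\cdot)=\gm_\star$, and the maps $\flat,\tf,\kappa_\star(\cdot,\gm),\tilde\kappa_\star(\gm,\cdot)$ are the undeformed ones. Hence so are the projections and all maps in (\ref{GW}), and these are $\mathfrak k$-equivariant. Take (\ref{gauss}) for a pair $Z,W\in T_\star$ and evaluate it on $X,Y$. By (T1), the result is term by term the twist, in the order $X,Y,Z,W$, of
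\[
\gm(\rR(X,Y)Z,W)=\gm(\rR_t(X,Y)Z,W)+\gm(\II(X,Z),\II(Y,W))-\gm(\II(Y,Z),\II(X,W)).
\]
By (T2) this twist is (\ref{GaussFW}).
\end{proof}

\noindent{\bf Remarks:} i) If $\F$ is based on $\Xi_t$, the theorem applies at once to every level set of $f$ on which $\gm$ is non-degenerate. ii) The linear structure of $\RR^n$ was not used, and all constructions are local. The theorem therefore holds for a closed embedded submanifold of any manifold. iii) Every twist on the submanifold (\ref{eqM}) is an induced twist, after shrinking $\D$. Indeed $M$ has a tubular neighbourhood $M\times\RR^k$, on which $T$ lifts to a Lie subalgebra of $\Xi_\Cc$.

\subsection{Bases of the normal modules; Euclidean, Minkowski metrics}\label{secbases}

Set $U^a:=\flat^{-1}(df^a)$ and $\tilde U^a:=\tf^{-1}(df^a)$ along $M$. The maps $\flat,\tf$ send $\N,\tN$ onto the twisted conormal module $\ker\iota^*\subset E^*_\star$, which has the basis $df^a$. So the $U^a$ are a left basis of $\N$, and the $\tilde U^a$ are a right basis of $\tN$. Modulo $\nu$, the matrix $(U^a|\tilde U^b)$ is the invertible matrix $\gm_0^{-1}(df^a,df^b)$. It thus has a $\star$-inverse $K_{ab}$, and expanding in the two bases shows that
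\begin{equation}\label{K}
(V|W)=(V|\tilde U^a)\star K_{ab}\star(U^b|W),\qquad V\in\N,\ W\in\tN .
\end{equation}

\begin{prop}\label{affine}
Let $\gm$ have constant Cartesian components, and let $\F$ be based on the affine vector fields in $\Xi_t$, Killing or not. Then $\rR=0$ and, for $Y,Z\in T_\star$,
\begin{equation}
(\rR_tY|Z)=-H^a(Y)\ws K_{ab}\star H^b(Z),\qquad H^a(Y):=Y^j(\partial_i\partial_jf^a)\,\iota^*dx^i .
\end{equation}
\end{prop}

\begin{proof}
The flat connection $\nabla^0Y=dY^j\otimes\partial_j$ is equivariant under affine vector fields, and these preserve the space of constant symmetric tensors $\gm'$. For such $\gm'$ we have $\kappa(Y,\gm')=dY^j\otimes\gm'(\partial_j,\cdot)$. Twisting this identity gives $\nabla=\nabla^0$, and similarly $\tn=\tau\nabla^0$. The basis $\partial_j$ is parallel, so $\rR=0$. By (\ref{pair}), $(\II\,Y|\tilde U^a)=(\nabla Y|\tilde U^a)$ is the twisted contraction of $\nabla^0Y$ with $df^a$. Since $df^a$ is invariant, this is the ordinary contraction, which equals $-H^a(Y)$ because $Y^j\partial_jf^a=0$ on $M$. Likewise $(U^b|\tII\,Z)=-H^b(Z)$. Insert these in (\ref{K}) and (\ref{gauss}).
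\end{proof}

\subsection{Twisted isometric embeddings}

We now start from an abstract manifold $M$, Hausdorff and second countable, and keep the notation $T$, $\A$. Given a constant real non-degenerate symmetric matrix $\eta$, we put $v\cdot w:=\eta_{ij}\,v^i\star w^j$ on $\A^n$. Two elements $y,\tilde y\in\A^n$ define a left linear and a right linear map $T_\star\to\A^n$,
\begin{equation}
JY:=\la Y,dy\ra_\star,\qquad \tilde JZ:=\la d\tilde y,Z\ra'_\star .
\end{equation}

\begin{theorem}\label{nash}
Let $\F$ be any twist based on the vector fields of $M$, and $\gm$ any metric on $M$, with left Levi-Civita connection $\nabla$. There are $n$, bounded in terms of $\dim M$, a matrix $\eta$, and $y,\tilde y\in\A^n$ such that
\begin{align}
\gm&=\eta_{ij}\,dy^i\ots d\tilde y^j,\label{N1}\\
(\nabla Y|Z)&=d(JY)\cdot\tilde JZ\qquad\text{for all }Y,Z\in T_\star .\label{N2}
\end{align}
Modulo $\nu$, both $y$ and $\tilde y$ are the same isometric embedding $(M,\gm_0)\to(\RR^n,\eta)$. If $\gm_0$ is Riemannian, one can take $\eta_{ij}=\delta_{ij}$. If $\F$ and $\gm$ are real, one can take $\tilde y=y^\dagger$.
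\end{theorem}

The proof is in the appendix. Equation (\ref{N1}) is equivalent to $(Y|Z)=JY\cdot\tilde JZ$. As in Proposition \ref{split}, it splits $\A^n$ into tangent and normal parts, on the left and on the right. Equation (\ref{N2}) says that $\nabla$ is the tangent part of the flat connection $d$, and by (\ref{dual}) the same then holds for $\tn$. The proof of (\ref{wein})--(\ref{ricci}) used nothing else. Hence the curvature of \emph{every} twisted Levi-Civita connection has the Gauss form
\begin{equation}
(\rR Y|Z)=-\II\,Y\cdot\tII\,Z,\qquad \II:=d\circ J-(\id\otimes J)\nabla,\quad \tII:=d\circ\tilde J-(\tilde J\otimes\id)\tn .
\end{equation}
In general one cannot take $\tilde y=y$, see section \ref{parab}.

\section{Examples of twisted surfaces in Euclidean $\RR^3$}\label{ex}

Let $M$ be a graph, $f=x^3-\phi(x^1,x^2)$. Indices $i,j,k,l,p,q$ now run over $1,2$, and $a$ over $1,2,3$. Subscripts on $\phi$ denote derivatives, and $u:=1+\phi_1^2+\phi_2^2$. The vector fields $e_j:=\partial_j+\phi_j\partial_3$, $e_3:=\partial_3$ are the coordinate fields of $(x^1,x^2,f)$. So
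\begin{equation}\label{moyal}
\F=\exp\Big[-\frac{\ii\nu}2(e_1\otimes e_2-e_2\otimes e_1)\Big]
\end{equation}
is a real twist based on $\Xi_t$, and $e_a,dx^j,df$ are invariant. In these coordinates $\star$ is the Moyal product, $h\star h'=hh'+\frac{\ii\nu}2\{h,h'\}+O(\nu^2)$ with $\{x^1,x^2\}=1$. By (T3), the Euclidean metric gives
\[
(e_j|e_l)=g_{jl}=\delta_{jl}+\phi_j\phi_l,\qquad (e_3|e_l)=(e_l|e_3)=g_{3l}=\phi_l,\qquad (e_3|e_3)=g_{33}=1,
\]
and $(\nabla e_l|e_a)=(e_a|\tn e_l)=\phi_{jl}\,g_{3a}\,dx^j$, all products being pointwise. Let $G^{pq}$ be the $\star$-inverse of the matrix $g_{jl}$. Then $\N,\tN$ are generated by
\begin{equation}
N=e_3-\phi_p\star G^{pq}\star e_q,\qquad \tilde N=e_3-e_p\star G^{pq}\star\phi_q .
\end{equation}
We have $\flat N=K\star df$, where $K:=(N|\tilde N)=1-\phi_p\star G^{pq}\star\phi_q$. Write $\II(e_j,e_l)=h_{jl}\star N$ and $\tII(e_l,e_j)=\tilde N\star\tilde h_{jl}$. Pairing (\ref{GW}) with $\tilde N$ and $N$ gives
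\begin{equation}\label{hh}
h_{jl}\star K=\phi_{jl}-(\phi_{jl}\phi_p)\star G^{pq}\star\phi_q,\qquad
K\star\tilde h_{jl}=\phi_{jl}-\phi_p\star G^{pq}\star(\phi_{jl}\phi_q).
\end{equation}
Put $R_{ijkl}:=(\rR_\star(e_i,e_j,e_k)|e_l)=\gm_\star(\rR_\star(e_i,e_j,e_k),e_l)$, and define $R^t_{ijkl}$ in the same way from $\rR_t$. The Gauss equation (\ref{gauss}) becomes
\begin{equation}\label{gaussgraph}
R_{ijkl}=R^t_{ijkl}+h_{ik}\star K\star\tilde h_{jl}-h_{jk}\star K\star\tilde h_{il}.
\end{equation}

\subsection{Elliptic and hyperbolic paraboloids}\label{parab}

Let $\phi=\frac12[a_1(x^1)^2+a_2(x^2)^2]$ with $a_1a_2\ne0$, and put $\lambda:=\nu a_1a_2/2$. The $e_j$ are affine but not Killing.

\begin{prop}
For the twist (\ref{moyal}), $R^t_{ijkl}=(\phi_{il}\phi_{jk}-\phi_{ik}\phi_{jl})K$, where
\begin{equation}\label{Kpar}
K=(1-\lambda^2)\,(u-3\lambda^2)^{-1}_\star=\frac1u-\lambda^2\Big(\frac1u-\frac3{u^2}-\frac4{u^3}+\frac8{u^4}\Big)+O(\nu^4)
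\end{equation}
and $(\cdot)_\star^{-1}$ is the $\star$-inverse. The normal module $\{V\in\Xi_\star\mid\gm_\star(V,\Xi_{t\star})=0\}$ of \cite{FW} is zero.
\end{prop}

\begin{proof}
By Proposition \ref{affine}, $\rR=0$. The $\phi_{jl}$ are constant, so $h_{jl}=\tilde h_{jl}=\phi_{jl}$ by (\ref{hh}), and (\ref{gaussgraph}) gives the formula for $R^t$.

Next, $g_{jl}=B_{jl}+\phi_j\star\phi_l$, where $B=1-\ii\lambda\epsilon$ and $\epsilon$ is the antisymmetric matrix with $\epsilon_{12}=1$. Let $c^j:=\phi_p\star G^{pj}$. From $c^j\star g_{jl}=\phi_l$ and $c^j\star\phi_j=1-K$ we get $c^jB_{jl}=K\star\phi_l$. Hence $1-K=K\star(B^{-1})_{lj}\,\phi_l\star\phi_j$. As $B^{-1}=(1+\ii\lambda\epsilon)/(1-\lambda^2)$, this reads
\[
1=K\star\Big(1+\frac{u-1-2\lambda^2}{1-\lambda^2}\Big)=K\star\frac{u-3\lambda^2}{1-\lambda^2}.
\]
The expansion in (\ref{Kpar}) follows from $u\star F(u)=uF-4\lambda^2[(u-1)F''+F']$.

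Finally, let $V=V^a\star e_a$ lie in the normal module of \cite{FW}. Then $0=\gm_\star(V,h\star e_1)=V^a\star h\star g_{1a}$ for every function $h$. Replace $h$ by $h\star x^j$, and subtract the original equation multiplied by $x^j$ on the right. This shows that the equation persists when $g_{1a}$ is replaced by its derivatives in $x^1,x^2$, and by iteration by those of any order. Take $h=1$. As $(g_{1a})=(1+\phi_1^2,\,\phi_1\phi_2,\,\phi_1)$, the derivatives $\partial_1^2$, $\partial_1\partial_2$, $\partial_1$ give in turn $V^1=0$, $V^2=0$, $V^3=0$.
\end{proof}

The same surfaces show that Theorem \ref{nash} needs two maps. If (\ref{N1}) held for $\gm_t$ with $\tilde y=y=y_0+O(\nu)$, the term of order $\nu$ in $g_{12}=g_{21}$ would give
\[
\partial_1^2y_0\cdot\partial_2^2y_0-\partial_1\partial_2y_0\cdot\partial_1\partial_2y_0=0,
\]
with pointwise products. But the left-hand side equals $\partial_1\partial_2g_{12}-\frac12(\partial_2^2g_{11}+\partial_1^2g_{22})=a_1a_2$.

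\subsection{A cubic surface}

Equation (\ref{GaussFW}) makes sense for every twist based on $\Xi_\Cc$, with $\II=\nabla-\nabla_t$ the difference of the ambient and intrinsic Levi-Civita connections.

\begin{prop}
For $\phi=\frac16(x^1)^3+\frac12(x^2)^2$ and the twist (\ref{moyal}), equation (\ref{GaussFW}) fails at first order in $\nu$.
\end{prop}

\begin{proof}
Since $\flat N=K\star df$ and $\la N,df\ra_\star=1$, we have $\gm_\star(\II(e_i,e_k),\II(e_j,e_l))=h_{ik}\star h_{jl}\star K$. The $R$-matrix acts trivially on the $e_j$. Comparing with (\ref{gaussgraph}), we see that (\ref{GaussFW}) would force
\begin{equation}\label{defect}
h_{ik}\star D_{jl}-h_{jk}\star D_{il}=0,\qquad D_{jl}:=K\star\tilde h_{jl}-h_{jl}\star K .
\end{equation}
Modulo $\nu$ we have $G^{pq}\phi_q=\phi_p/u$, $K=1/u$ and $h_{jl}=\phi_{jl}$. Rewriting the pointwise products in (\ref{hh}) as $\star$-products, we find modulo $\nu^2$
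\[
h_{jl}\star K=\phi_{jl}\star K+\frac{\ii\nu}{4u}\{\phi_{jl},u\},\qquad K\star\tilde h_{jl}=K\star\phi_{jl}-\frac{\ii\nu}{4u}\{\phi_{jl},u\}.
\]
Therefore, for any graph,
\[
D_{jl}=\ii\nu\,\frac{2-u}{2u^2}\,\{\phi_{jl},u\}+O(\nu^2).
\]
In our case $\phi_{11}=x^1$, $\phi_{12}=0$, $\phi_{22}=1$ and $\{x^1,u\}=2x^2$. For $(i,j,k,l)=(1,2,2,1)$ the left-hand side of (\ref{defect}) is $-\ii\nu\,x^2(2-u)/u^2+O(\nu^2)$, which is not zero.
\end{proof}

\section{Outlook and final remarks}\label{out}

The fundamental equations of submanifold theory hold for every twist tangent to the submanifold, with no relation required between the twist and the metric. This makes many more surfaces accessible. For example, the ellipsoids are not deformed in \cite{FW,FFW}, because $\mathfrak{so}(3)$ has no two-dimensional subalgebra. The vector fields $x^1\partial_2-x^2\partial_1$ and $\partial_3-x^3x^a\partial_a$ commute, are tangent to the unit sphere, and are independent on it away from the poles. They define a real twist as in (\ref{moyal}), based on $\Xi_\Cc$ but not on $\Xi_t$. A linear map carries it to any ellipsoid, and Theorem \ref{main} applies with the Euclidean metric.

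Our results are formal in $\nu$, and we have not addressed convergence. In Theorem \ref{nash} the target is the flat free module $\A^n$, as in \cite{CTZZ}. We do not claim that the twist extends to $\RR^n$ with a flat twisted Levi-Civita connection, as it does in Proposition \ref{affine}. It would be interesting to know when such an extension exists, and what the least possible $n$ is.

\section{Appendix}

\subsection{Proof of Proposition \ref{propLC}}

Expanding $\mathcal L_Y$ and $d$ in the definition of $\kappa$, we find for every symmetric tensor $\gm$
\begin{align}
&\kappa(hY,\gm)=h\,\kappa(Y,\gm)+dh\otimes\gm(Y,\cdot),\label{K1}\\
&\kappa(Y,\gm)(X,Z)+\kappa(Z,\gm)(X,Y)=X\big(\gm(Y,Z)\big),\label{K2}\\
&\kappa(Y,\gm)(X,Z)-\kappa(X,\gm)(Y,Z)=\gm([X,Y],Z).\label{K3}
\end{align}
These identities are linear in every argument, including $\gm$, so they can be twisted. By (\ref{LC}) and (T1) we have the following dictionary.
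\[
\begin{array}{l|l|l}
\text{expression}&\text{is the twist of}&\text{in the order}\\\hline
(\nabla Y|Z)&\kappa(Y,\gm)(\cdot,Z)&Y,\gm,Z\\
(Y|\tn Z)&\kappa(Z,\gm)(\cdot,Y)&Y,\gm,Z\\
(\nabla_XY|Z)&\kappa(Y,\gm)(X,Z)&X,Y,\gm,Z\\
(Y|\tn(Z,X))&\kappa(Z,\gm)(X,Y)&Y,\gm,Z,X\\
\gm_\star(Z,\nabla_XY)&\kappa(Y,\gm)(X,Z)&Z,X,Y,\gm
\end{array}
\]

i) The twist of (\ref{K1}) in the order $h,Y,\gm$ is
\[
\kappa_\star(h\star Y,\gm)=h\star\kappa_\star(Y,\gm)+dh\ots\flat Y .
\]
Applying $(\id\otimes\flat)^{-1}$ gives the left Leibniz rule. The flip of (\ref{K1}), twisted in the order $\gm,Y,h$, gives the right one. By the third and fourth rows, the twists of (\ref{K3}) are the two equations (\ref{tors}) paired with an arbitrary vector field. The pairing is non-degenerate, so (\ref{tors}) holds.

ii) Read (\ref{K2}) as an identity of 1-forms, twist it in the order $Y,\gm,Z$, and use the first two rows.

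iii) For any left connection put $\Gamma(Z,X,Y):=\gm_\star(Z,\nabla_XY)$. The symmetry of $\gm$ gives $\gm_\star\circ\sigma=\gm_\star$. So the first term on the right of (\ref{compat}) equals $\Gamma(\bR'_1\bR''_1\trc Z,\bR'_2\trc X,\bR''_2\trc Y)$, and (\ref{compat}) reads
\[
X_\star\big(\gm_\star(Y,Z)\big)=\Gamma\circ(\sigma_{12}\sigma_{23}+\sigma_{12})(X\otimes Y\otimes Z).
\]
For the connection (\ref{LC}) this is the twist of (\ref{K2}) in the order $X,Y,Z,\gm$, by the last row. If $\Gamma'$ is the difference of the maps $\Gamma$ of two torsion-free solutions, then $\Gamma'\sigma_{23}=\Gamma'$ and $\Gamma'\sigma_{13}=-\Gamma'$, where $\sigma_{13}=\sigma_{12}\sigma_{23}\sigma_{12}$. Thus $\Gamma'=\Gamma'(\sigma_{23}\sigma_{13})^3=-\Gamma'$, and the two connections agree.

iv) If $\F$ is real and $\mu$ is a real equivariant bilinear map, the conjugate of $\mu_\star(v,w)$ is $(\mu\circ\tau)_\star(\bar w,\bar v)$. Hence $(\flat Y)^\dagger=\tf(Y^\dagger)$ and $\kappa_\star(Y,\gm)^\dagger=\tilde\kappa_\star(\gm,Y^\dagger)$. The claims follow from (\ref{pair}) and (\ref{LC}). \qed

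\subsection{Proof of Theorem \ref{nash}}

We use Nash's theorem \cite{Nash,Gromov}: every smooth Riemannian manifold, compact or not, has a smooth isometric embedding in a Euclidean space whose dimension depends only on that of the manifold. Solving the linearized equations algebraically, by means of a free map, is also Nash's idea. We need freeness to third order, because the connection contributes a cubic form. Cubic forms play the same role for pairs of dual connections on statistical manifolds. For those, Lauritzen introduced embeddings by pairs of maps (see \cite{Marugame}), and L\^e \cite{Le} proved an embedding theorem.

Below, the dot product of $\nu$-independent maps $M\to\CC^n$ is the pointwise one.

\medskip\noindent\emph{The classical embedding.} Write $\gm_0=\gm_+-\gm_-$, with $\gm_+$ Riemannian and $\gm_-$ Riemannian or zero. This is possible by a partition of unity, and we take $\gm_-=0$ if $\gm_0$ is Riemannian. Let $\psi$ be a Nash embedding of $\gm_+$. Let $w$ be the map whose components are all monomials of degrees $1,2,3$ in the functions $\arctan\psi^j$. These functions and their $\gm_+$-gradients are bounded, so $\gm_+-t^2\sum_idw^i\otimes dw^i$ is Riemannian for a small constant $t>0$. Let $\psi_+$ be a Nash embedding of this metric, and $\psi_-$ one of $\gm_-$, omitted if $\gm_-=0$. Then
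\[
y_0:=(tw,\psi_+,\psi_-)
\]
is an isometric embedding of $\gm_0$, where $\eta$ is diagonal with entries $-1$ on the last block and $+1$ elsewhere.

Near any point, some of the $\arctan\psi^j$ form a coordinate system. So the components of $w$ span the 3-jets of functions at that point, modulo constants. Thus for $q\le3$ the bundle map sending $(x,v)\in M\times\RR^n$ to the $q$-jet of $v\cdot y_0$ at $x$, modulo constants, is surjective. It therefore has a smooth real linear right inverse. Consequently, given a 1-form $\alpha$, a symmetric 2-tensor $s$ and a symmetric 3-tensor $c$, there are smooth maps $v_1,v_2,v_3:M\to\CC^n$ such that for all vector fields $X,Y,Z$
\begin{align}
&v_1\cdot Xy_0=\alpha(X),\label{v1}\\
&v_2\cdot Xy_0=0,\qquad v_2\cdot XYy_0=-\tfrac12s(X,Y),\label{v2}\\
&v_3\cdot Xy_0=0,\qquad v_3\cdot XYy_0=0,\qquad v_3\cdot XYZy_0=-\tfrac12c(X,Y,Z).\label{v3}
\end{align}
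Each of them is real (imaginary) if the corresponding tensor is.

For $y=\tilde y=y_0$, equations (\ref{N1}) and (\ref{N2}) hold modulo $\nu$, by the classical Gauss formula. Suppose that they hold modulo $\nu^p$, $p\ge1$, for some $y,\tilde y$ reducing to $y_0$, with $\tilde y=y^\dagger$ in the real case. We correct $y,\tilde y$ at order $\nu^p$ in two steps.

\medskip\noindent\emph{Step 1: the metric.} The error $e:=\gm-\eta_{ij}dy^i\ots d\tilde y^j$ is $O(\nu^p)$, and
\[
(1-\tau)e=-\eta_{ij}\,dy^i\ws d\tilde y^j=-d\big(\eta_{ij}\,y^i\star d\tilde y^j\big)
\]
is exact. So the coefficient of $\nu^p$ in $e$ has the form $s+d\alpha$, with $s$ symmetric. Replace
\[
y\mapsto y+\nu^p(v_2+v_1),\qquad \tilde y\mapsto\tilde y+\nu^p(v_2-v_1).
\]
The coefficient of $\nu^p$ in $\eta_{ij}dy^i\ots d\tilde y^j$, evaluated on $X,Y$, increases by
\[
(Xv_2\cdot Yy_0+Xy_0\cdot Yv_2)+(Xv_1\cdot Yy_0-Xy_0\cdot Yv_1)=s(X,Y)+d\alpha(X,Y),
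\]
as one sees by differentiating (\ref{v1}) and the first equation in (\ref{v2}). Now (\ref{N1}) holds modulo $\nu^{p+1}$, and (\ref{N2}) still holds modulo $\nu^p$.

In the real case $e^\dagger=e$, so $s$ is real and $d\alpha$ is imaginary. We may then choose $\alpha$ imaginary, and $\tilde y=y^\dagger$ is preserved.

\medskip\noindent\emph{Step 2: the connection.} With the new $y,\tilde y$ put
\begin{gather*}
Q(Y,Z):=JY\cdot\tilde JZ-(Y|Z),\\
S(Y,Z):=d(JY)\cdot\tilde JZ-(\nabla Y|Z),\qquad \tilde S(Y,Z):=JY\cdot d(\tilde JZ)-(Y|\tn Z).
\end{gather*}
Then $Q=O(\nu^{p+1})$ and $S=O(\nu^p)$, and $S+\tilde S=dQ$ by (\ref{dual}). For $X,Y,Z\in T$, let $c(X,Y,Z)$ be the coefficient of $\nu^p$ in $\la X,S(Y,Z)\ra_\star$. It is $C^\infty(M)$-linear in $X$, and the coefficient of $\nu^p$ in $\la\tilde S(Y,Z),X\ra'_\star$ is $-c(X,Y,Z)$.

The twists of $XYh-YXh=[X,Y]h$, together with (\ref{tors}), give
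\begin{align*}
\la X,S(Y,Z)\ra_\star-\la\bR_1\trc Y,S(\bR_2\trc X,Z)\ra_\star&=Q([X,Y]_\star,Z),\\
\la\tilde S(Y,Z),X\ra'_\star-\la\tilde S(Y,\bR_1\trc X),\bR_2\trc Z\ra'_\star&=-Q(Y,[Z,X]_\star).
\end{align*}
At order $\nu^p$ the right-hand sides vanish, and $\bR$ can be replaced by $1\otimes1$. The first equation shows that $c$ is symmetric in $X,Y$, and the second that it is symmetric in $X,Z$. So $c$ is totally symmetric and, being $C^\infty(M)$-linear in one argument, it is a tensor.

Take $v_3$ as in (\ref{v3}) and replace
\[
y\mapsto y+\nu^pv_3,\qquad\tilde y\mapsto\tilde y-\nu^pv_3 .
\]
By the computation of Step 1 with $s=0$ and $\alpha=0$, equation (\ref{N1}) still holds modulo $\nu^{p+1}$. The coefficient of $\nu^p$ in $\la X,S(Y,Z)\ra_\star$ increases by
\begin{equation}\label{incr}
XYv_3\cdot Zy_0-XYy_0\cdot Zv_3 .
\end{equation}
Differentiating the first two equations in (\ref{v3}) gives $Yv_3\cdot Zy_0=0$ and $Zv_3\cdot XYy_0=\frac12c(X,Y,Z)$. Differentiating once more,
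\[
XYv_3\cdot Zy_0=-Yv_3\cdot XZy_0=-\tfrac12c(X,Y,Z).
\]
Hence (\ref{incr}) equals $-c(X,Y,Z)$, and (\ref{N2}) now holds modulo $\nu^{p+1}$.

In the real case, Proposition \ref{propLC} iv) gives $S(Y,Z)^\dagger=\tilde S(Z^\dagger,Y^\dagger)$. So $\overline{c(X,Y,Z)}=-c(X,Z,Y)$ on real vector fields. Thus $c$ and $v_3$ are imaginary, and $\tilde y=y^\dagger$ is again preserved.

This completes the induction. The corrections converge $\nu$-adically, and the limits satisfy (\ref{N1}) and (\ref{N2}). \qed

\end{document}
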